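\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Par}{\refstepcounter{Theorem}\medskip\noindent{\bf(\theTheorem)} }
\newcommand{\PP}{{\bf P}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\OO}{{\cal O}}
\DeclareMathOperator{\Exc}{Exc}

\title{Splitting of ample vector bundles along birational adjoint contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $E$ be an ample vector bundle of rank $r$ on a complex projective manifold $X$ of dimension $n$. Adjunction theory asks what $(X,E)$ looks like when $K_X+\det E$ fails to be ample. For $r\ge n-1$ the answer is in \cite{YZ}, \cite{Fu2}, \cite{ABW1}. For $r=n-2$ it is the main theorem of Andreatta and Mella \cite[Theorem 5.1]{AM}, which has three parts: the adjoint bundle may be not nef, nef but not big, or nef and big. Tironi \cite{Ti} carried the first part over to $r=n-3$. Kanemitsu \cite{Kan} completed the case $K_X+\det E=0$ of the second part for $n\ge5$. Ohno \cite{Oh} and Andreatta--Novelli \cite{AN} treated the pairs of nef value at least $(n-2)/r$. All these works deal with extremal rays of length at least $n-2$. As far as we know, the third part, where the adjoint map is birational, has not been extended to any smaller rank.

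The lists for the birational case have a common feature: $E$ is a sum of line bundles on each fibre. We determine the exact range of this phenomenon (theorem (\ref{main})). {\sl If $2r\ge n$ and $K_X+\det E$ supports a birational contraction $\pi:X\to W$, then, \'etale locally on $W$, the bundle $E$ is a direct sum of powers of one line bundle $L$, which has degree one on the minimal rational curves of the fibre. For every $r\ge2$ this is false as soon as $n>2r$.} Nothing is assumed on the dimension or the singularities of the fibres, on the relative Picard number, or on the sections of $E$. Thus for $2r\ge n$ the birational adjunction theory of vector bundles is locally that of line bundles. As an application we list the birational rays for $r=n-3$, $n\ge6$ (corollary (\ref{list})). The proof also applies to the rays on which $K_X+\det E$ is negative, where the exact range is $2r>n$. It does not cover contractions of fibre type on which $K_X+\det E$ is trivial.

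The difficulty is that the fibres may be singular and reducible, and that no line bundle of small degree is given. We work on the cones swept out by the minimal rational curves through a point. Our main tool is a theorem of Barth type \cite{Ba} for such cones (theorem (\ref{barth})). It needs neither smoothness nor an embedding by tangent directions.

Several other ingredients are borrowed. The second contraction of $\PP(E)$ is used throughout the papers above. Comparing it with the minimal lifts of rational curves is the strategy of \cite{PSW} and \cite{Kan}. Our argument with Chern polynomials is in the spirit of Tango \cite{Ta}, and similar computations on families of rational curves appear in \cite{AC}. The use of the hard Lefschetz theorem on $\PP(E)$ goes back to Bloch and Gieseker \cite{BG}.

\section{Notation and generalities}

\Par We work over ${\bf C}$ and follow \cite{KM} for the minimal model theory. Varieties are irreducible, fibres are reduced, and $\PP(E)$ parametrizes rank one quotients. A {\sf contraction} is a projective surjective morphism $\pi:X\to W$ with connected fibres, where $X$ is smooth and quasi-projective, $W$ is normal and $-K_X$ is $\pi$-ample. The union of its positive dimensional fibres is $\Exc(\pi)$. When a point $w\in W$ is fixed, to {\sf shrink} $W$ means to replace it by an affine \'etale neighbourhood of $w$.

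\Par\label{fam} A {\sf family} of rational curves $C$ is an irreducible component of ${\rm RatCurves}^n(X/W)$; see \cite[II.2, IV.2]{Ko1}. Its universal $\PP^1$-bundle ${\cal U}$ has dimension at least $\dim X-K_X\cdot C-2$. Its {\sf locus} $S$ is the image of the evaluation $ev:{\cal U}\to X$. If the family is proper over $W$, only finitely many members pass through two distinct points. Hence the members through a point of $S$ sweep out a set whose components have dimension at least
\begin{equation}\label{iw}
\dim X-K_X\cdot C-1-\dim S
\end{equation}
(the inequality of Ionescu and Wi\'sniewski).

\begin{Lemma}\label{chain}
Let $\pi$ be a contraction with $\dim\Exc(\pi)\le a$ and with fibres of dimension at most $b$. Any two points of a fibre are joined by a chain of rational curves $C$ in that fibre with $-K_X\cdot C\le a+b+1-\dim X$.
\end{Lemma}

\begin{proof}
The fibres are rationally chain connected \cite{HM}. A map $f:\PP^1\to X$ onto a contracted curve $C$ moves with at least $\dim X-K_X\cdot C$ parameters, and the pair $(f(0),f(\infty))$ with at most $a+b$. If the difference is at least $2$, then $C$ breaks keeping these two points fixed.
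\end{proof}

\Par\label{pos} Let $G$ be a nef $\QQ$-twisted vector bundle on a projective variety $B$. Then $c_i(G)$ has nonnegative degree on every $i$-dimensional subvariety \cite[8.2.1]{La}. We say that $c_i(G)$ {\sf vanishes on} $B$ if all these degrees are zero. For this it suffices that $c_i(G)\cdot N^{\dim B-i}=0$ for one nef and big divisor $N$. Indeed, Kodaira's lemma reduces us to $N$ ample, and then every subvariety is a component of a proper intersection of multiples of $N$.

\Par\label{centre} Let $F=\pi^{-1}(w)$ be a fibre of a contraction and let $H$ be $\pi$-ample. Suppose $\dim W>0$. Pull back many general divisors through $w$, take the log canonical threshold, and apply tie breaking and subadjunction (\cite{Ka2}, \cite[8.6, 8.7]{Ko2}). After shrinking $W$ we get a normal subvariety $Z\subset F$ and effective $\QQ$-divisors $\Delta$ on $X$ and $\Delta_Z$ on $Z$ such that
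\begin{itemize}
\item[i)] $\Delta\equiv_W\delta_1H$, and the multiplier ideal of $\Delta$ is the ideal of $Z$;
\item[ii)] $(Z,\Delta_Z)$ is klt and $K_Z+\Delta_Z\equiv(K_X+\delta_2H)_{|Z}$.
\end{itemize}
Here $\delta_1,\delta_2\ge0$ are as small as we wish. If $W$ is a point we put $Z=X$, $\Delta_Z=0$.

The next fact is known, see \cite{Tak}; we recall the argument.

\begin{Lemma}\label{sc}
Every finite \'etale cover of $Z$, and of $F$, is trivial.
\end{Lemma}

\begin{proof}
A connected \'etale cover $Z'$ of $Z$ is log Fano, so $\chi(\OO_{Z'})=\chi(\OO_Z)=1$ and the degree is one. A connected \'etale cover of $F$ extends to $X$ after shrinking, by proper base change. The preimage of $Z$ is connected by the Koll\'ar--Shokurov theorem \cite[5.48]{KM}, so again the degree is one.
\end{proof}

\Par Cohomology has rational coefficients. For classes in $H^j(B)$, with $B$ a projective variety, we write $\alpha\sim\beta$ if $\alpha-\beta$ has weight $<j$. This means that $\alpha$ and $\beta$ agree on a resolution of $B$. Equivalently, they agree in the intersection cohomology $IH^j(B)$ \cite{We}. The relation $\sim$ is preserved by products and pull-backs, and equivalent classes have the same degree on subvarieties.

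We use Saito's mixed Hodge modules, with the formalism of weights \cite[4.5]{Sa2} and the hard Lefschetz and decomposition theorems (\cite[5.3.1]{Sa1}, \cite{BBD}).

\begin{Lemma}\label{hl}
Let $\Pi$ be a projective scheme with an ample class $\ell$. Let ${\cal C}$ be a bounded complex of mixed Hodge modules on $\Pi$, of weight $\le0$ and concentrated in perverse degrees $\ge q$. Put $\bar H^b({\cal C})={\rm Gr}^W_bH^b(\Pi,{\cal C})$. Then $\ell^t:\bar H^b({\cal C})\to\bar H^{b+2t}({\cal C})$ is injective if $b+t\le q$.
\end{Lemma}

\begin{proof}
For a complex of weight $\le0$, the group $H^{b-1}$ has weights $\le b-1$. So a triangle ${\cal C}_1\to{\cal C}\to{\cal C}_2$ of such complexes gives, for every $b$, an exact sequence
$$0\to\bar H^b({\cal C}_1)\to\bar H^b({\cal C})\to\bar H^b({\cal C}_2).$$
Hence the assertion for ${\cal C}_1$ and ${\cal C}_2$ implies it for ${\cal C}$. By the perverse and weight filtrations we may assume ${\cal C}={\cal B}[-j]$, where $j\ge q$ and ${\cal B}$ is a pure Hodge module of weight $\le j$. If the weight is $<j$, then $\bar H^b({\cal C})=0$. Otherwise hard Lefschetz applies to $H^{b-j}(\Pi,{\cal B})$, because $t\le j-b$.
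\end{proof}

\section{A Barth type theorem for cones}

\Par\label{cone} Let $M$ be a normal projective variety of dimension $g-1$. Let $u:U\to M$ be a $\PP^1$-bundle with a section $\sigma$ whose conormal bundle $\psi$ is ample. Let $e:U\to X$ be a morphism to a quasi-projective variety which sends $\sigma$ to a point $x$ and is not constant on the rulings.

The divisor $\ell=\sigma+u^*\psi$ is trivial on $\sigma$ and positive on every curve not in $\sigma$. Every line bundle on $X$ pulls back to a multiple of $\ell$. So the Stein factorization $U\to\Gamma\to X$ contracts $\sigma$ to a point $o$, and $\Gamma\setminus o\simeq U\setminus\sigma$. We call $\Gamma$ a {\sf cone at} $x$. The class $\ell$ descends to an ample rational class on $\Gamma$, which is pulled back from $X$.

Let ${\cal I}=IC_\Gamma[-g]$, and let $I^*$ be the cohomology of its stalk at $o$. Taking germs at $o$ gives an isomorphism
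\begin{equation}\label{germ}
IH^*(\Gamma)/\ell\cdot IH^*(\Gamma)\simeq I^*.
\end{equation}
Indeed, $\Gamma\setminus o$ is an affine line bundle over $M$. For $j<g$ we thus have $IH^j(\Gamma)=IH^j(M)$ and $I^j=IH^j(M)/\psi\cdot IH^{j-2}(M)$. For $j\ge g$ we have $I^j=0$, and $IH^j(\Gamma)$ is divisible by $\ell$. For $j>g$ the divisibility is hard Lefschetz. For $j=g$ it holds because $IH^g(\Gamma)$ is the image of $IH^g_c(\Gamma\setminus o)$, which consists of multiples of the Thom class. By (\ref{germ}), $I^j$ is pure of weight $j$.

\begin{Theorem}\label{barth}
Let $m$ be the embedding dimension of $e(U)$ at $x$, and put $q=2g-m$. If $\alpha\in H^j(X)$ and $j\le q+1$, then on $\Gamma$ we have $\alpha\sim a\,\ell^{j/2}$ for some $a\in\QQ$ (and $\alpha\sim0$ if $j$ is odd).
\end{Theorem}

\begin{proof}
Let $\Pi=\Gamma\times_X\Gamma\subset\Gamma\times\Gamma$. The complex ${\cal I}\boxtimes{\cal I}$ is pure of weight $0$ and lies in perverse degree $2g$. Its restriction ${\cal C}_0$ to $\Pi$ has weight $\le0$. Near $(o,o)$ the set $\Pi$ is defined by $m$ equations, so there ${\cal C}_0$ lies in perverse degrees $\ge q$ \cite[4.1.10]{BBD}. Put ${\cal C}={}^p\tau_{\ge q}{\cal C}_0$. Lemma (\ref{hl}) applies to ${\cal C}$, and ${\cal C}_0\to{\cal C}$ is an isomorphism near $(o,o)$.

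We may assume $j>0$. Then $\alpha$ has zero germ at $o$, so it is divisible by $\ell$ in $IH^*(\Gamma)$. Suppose that $\alpha=\ell^t\beta$ with $t\ge1$, $\beta\in IH^b(\Gamma)$ and $b=j-2t>0$. It is enough to show that $\beta$ is again divisible by $\ell$.

Let $\gamma\in H^b(\Pi,{\cal C})$ be the image of $\beta\boxtimes1-1\boxtimes\beta$. Both $\alpha$ and $\ell$ come from $X$, so each has the same pull-back under the two projections of $\Pi$. Therefore $\ell^t\gamma=0$. The class $\ell$ is ample on $\Pi$ and $b+t=j-t\le q$, so $\gamma$ has weight $<b$ by lemma (\ref{hl}).

The stalk $H^b({\cal C}_{(o,o)})=\bigoplus_iI^i\otimes I^{b-i}$ is pure of weight $b$. Hence the germ $\beta_o\otimes1-1\otimes\beta_o$ of $\gamma$ is zero. Since $b>0$, its two terms lie in different summands, so $\beta_o=0$. We conclude by (\ref{germ}).
\end{proof}

\section{Lines, their cones and their lifts}

\Par\label{setup} In this section and the next, $\pi:X\to W$ is a contraction of an $n$-fold, $F=\pi^{-1}(w)$ is a fibre of positive dimension, $E$ is a $\pi$-ample vector bundle of rank $r$, and $H=\det E$. We assume that
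$$-K_X\equiv_W\lambda H\quad\mbox{with }\lambda\ge1.$$
Put $\epsilon=0$ if $\lambda=1$ and $\epsilon=1$ otherwise. Let $c\ge0$ be an integer with $\dim\Exc(\pi)\le n-c$, and assume that
\begin{equation}\label{hyp}
c+\epsilon\ge1,\qquad n\le2r+2c-2+\epsilon.
\end{equation}
With $\rho=r+c+\epsilon-1$ we then have
$$\rho\ge r,\qquad n-c\le\rho+r-1,\qquad n\le2\rho,$$
and $n=2\rho$ forces $c\ge1$. These assumptions survive the shrinking of $W$.

\Par\label{lines} The {\sf degree} of a contracted rational curve $C$ is $H\cdot C$; it is at least $r$. We call $C$ a {\sf line} if its degree $r+k$ is less than $2r$. Lines cannot break, so they form finitely many families, all proper over $W$. By lemma (\ref{chain}) every fibre is connected by rational curves with
\begin{equation}\label{short}
-K_X\cdot C\le n-2c+1\le2r-1+\epsilon,
\end{equation}
and these are lines.

Take a family of lines of degree $r+k$ and a point $x$ of its locus $P$. Let $M$ be the normalization of a component of $ev^{-1}(x)$. It parametrizes {\sf pointed lines} $f:\PP^1\to X$ with $f(0)=x$. By bend and break, the pull-back $U\to M$ of the universal bundle is as in (\ref{cone}). From now on a {\sf cone of degree $r+k$} is a cone obtained in this way. Since $-K_X\cdot C\ge r+k+\epsilon$, its dimension satisfies
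$$g\ge\rho+k\ge r+k.$$
So the number $q$ of theorem (\ref{barth}) is at least $2k$. We call the cone {\sf good} if $q>2k$.

\Par\label{limit} Suppose that a cone is not good. Then $n=2\rho$ and $g=\rho+k$. The first equality gives $P\ne X$, so the cones of this family at smooth points of $P$ are good. The second shows that $M$ has the dimension of the general fibre of $ev:{\cal U}\to P$.

Choose a smooth pointed curve $(B,0)\to{\cal U}$ which sends $0$ to a general point of $M$ and passes through a general point of ${\cal U}$. Take a component of ${\cal U}\times_PB$ containing the resulting section. It is flat and proper over $B$. The components of its general fibre define good cones. Its special fibre lies in $ev^{-1}(x)$ and has the image of $M$ as a component. We shall say that the cone is part of a {\sf limit of good cones}.

\begin{Proposition}\label{chern}
Let $\Gamma$ be a cone of degree $r+k$.
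\begin{itemize}
\item[i)] For $i\le k$ we have $c_i(E\langle-\ell\rangle)\sim\gamma_i\ell^i$ with $\gamma_i\in\QQ$. Two cones of the same degree whose images in $X$ meet have the same $\gamma_i$.
\item[ii)] If $\Gamma$ is good, then $c(E\langle-\ell\rangle)\sim\prod_{i=1}^r(1+b_i\ell)$, where the $b_i$ are nonnegative integers with sum $k$.
\end{itemize}
\end{Proposition}

\begin{proof}
The first assertion of i) follows from theorem (\ref{barth}). For the second, $X$ is smooth, so the components of $\Gamma\times_X\Gamma'$ have dimension at least $2(\rho+k)-n\ge2k$. We compute $\gamma_i$ on one of them.

To prove ii) we may replace $M$ by a resolution and compute on $U$. There $H^*(U)=H^*(M)\oplus\ell H^*(M)$ and $\ell^2=\psi\ell$. Put $E_0=e^*E(-\ell)$. This bundle is nef of degree $k$ on the rulings. So ${\cal K}=u_*(E_0(-\ell))$ is locally free of rank $k$, and $R^1u_*(E_0(-\ell))=0$. The Grothendieck group of $U$ is free over that of $M$ with basis $1$, $\OO(\ell)-1$. Restricting to $\sigma$, and pushing forward the twist by $-\ell$, we find
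\begin{equation}\label{kth}
[E_0]=r+[{\cal K}]\,(\OO(\ell)-1).
\end{equation}

By theorem (\ref{barth}), $ch_i(E_0)\in\QQ\ell^i$ for $i\le k+1$. From (\ref{kth}) we get by induction $ch_i({\cal K})\in\QQ\psi^i$ for $i\le k$. Since ${\cal K}$ has rank $k$, we can write $c({\cal K})=\prod_{j=1}^k(1+\kappa_j\psi)$ with $\kappa_j\in{\bf C}$. Then (\ref{kth}) and $\ell^2=\psi\ell$ give $c(E_0)=R(\ell)$, where
$$R(t)=\prod_{j=1}^k\frac{1+(\kappa_j+1)t}{1+\kappa_jt}.$$
As $E_0$ has rank $r$ and $\ell^{r+k}\ne0$, the series $R$ has no terms of degrees $r+1,\dots,r+k$. Let $\prod_{i=1}^r(1+b_it)$ be its part of degree $\le r$. Then
$$\prod_i(1+b_it)\prod_j(1+\kappa_jt)=\prod_j(1+(\kappa_j+1)t)$$
holds modulo $t^{r+k+1}$, and hence exactly.

Among the $\kappa_j$ in a given class modulo ${\bf Z}$, the one with least real part is not of the form $\kappa_{j'}+1$, so it is zero. Thus all the $\kappa_j$, and therefore all the $b_i$, are nonnegative integers. The linear terms give $\sum b_i=k$.
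\end{proof}

\Par\label{lifts} Let $p:Y=\PP(E)\to X$, with tautological class $\xi$ and fibres $Y_x$. For a cone $\Gamma$ put $Y_\Gamma=Y\times_X\Gamma$.

If $f$ is a pointed line at $x$ of degree $r+k$, then $f^*E$ has at least $r-k\ge1$ summands $\OO(1)$. The {\sf minimal lifts} of $f$ are its lifts to $Y$ of $\xi$-degree one. They correspond to the quotients $f^*E\to\OO(1)$ and are disjoint sections of $\PP(f^*E)$. Their values at $0$ fill a linear subspace
$$\Lambda(f)\subset Y_x,\qquad\dim\Lambda(f)\ge r-1-k.$$

A point of $Y_x$ is in $\Lambda(f)$ exactly when it kills the image of $H^0(f^*E(-2))\to E_x$. So, for a cone $\Gamma$, the set $\{(f,y):y\in\Lambda(f)\}\subset M\times Y_x$ is the zero locus of a section of the rank $k$ bundle ${\cal K}^*\boxtimes\OO(1)$. Let $J$ be one of its components. The minimal lifts give a morphism $U\times_MJ\to Y_\Gamma$, injective outside $\sigma$. Its image $T_J$ therefore satisfies
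\begin{equation}\label{dimT}
\dim T_J\ge g+r-1-k\ge\rho+r-1.
\end{equation}
On $U\times_MJ$ the class $\xi-\ell$ is trivial on the rulings. Restricting it to $\sigma$, we see that it is the pull-back of the hyperplane class by $J\to Y_x$. In particular it is nef.

\Par\label{phi} The class $-K_Y\equiv_Wr\xi+(\lambda-1)p^*H$ is ample over $W$. Let $d>0$ be the number for which
$$\eta=\xi-\tfrac1d\,p^*H$$
is nef but not ample over $W$. It supports a contraction $\varphi:Y\to V$ over $W$, and $p$ is finite on the fibres of $\varphi$. Lemma (\ref{chain}) applies to $\varphi$ with $a=\dim Y-c$ and $b=n-c$, and gives the same bound as (\ref{short}). So the fibres of $\varphi$ are connected by rational curves of $\xi$-degree one. Since $E$ is $\pi$-ample, $p$ maps such a curve birationally onto a curve of degree $d$. In particular $d$ is an integer.

Shrinking $W$ can only decrease $d$, and we shrink until $d$ is minimal. Then $\Exc(\varphi)$ meets $p^{-1}(F)$. The $\QQ$-twisted bundle
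$$G=E\langle-H/d\rangle$$
is nef on the fibres of $\pi$, and on $Y$ we have
\begin{equation}\label{groth}
\sum_{i=0}^r(-1)^ic_i(G)\,\eta^{r-i}=0.
\end{equation}

Every line has a minimal lift, so it has degree at most $d$. On a cone of degree $d$ we have $G=E\langle-\ell\rangle$ and $\eta=\xi-\ell$. On a cone of smaller degree, $\eta$ is the sum of $\xi-\ell$ and a positive multiple of $\ell$. In that case $\varphi$ is finite on every $T_J$.

\section{The exceptional locus of the second contraction}

We begin with one cone at a time.

\begin{Proposition}\label{flat}
Let $\Gamma$ be a cone of degree $d=r+k$, and let $\nu$ be the largest $i\le k$ with $\gamma_i\ne0$. Then $\Lambda(f)$ is the same subspace for all $f\in M$, and it has dimension $r-1-\nu$.
\end{Proposition}

\begin{proof}
{\bf Claim 1.} For $i>\nu$ the class $c_i(G)$ vanishes on $\Gamma$.

If $\Gamma$ is good this follows from proposition (\ref{chern}), as $\nu$ is the number of nonzero $b_i$. Otherwise $\Gamma$ is part of a limit of good cones, and the degree of $c_i(G)\ell^{g-i}$ is constant in the flat family of (\ref{limit}). For $\nu<i\le k$ this degree is zero on the special fibre, because all cones of degree $d$ at $x$ have the same $\gamma_i$. So the nearby good cones have at most $\nu$ nonzero $b_i$. Hence the degree is zero for every $i>\nu$, and (\ref{pos}) gives the claim.

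\smallskip
{\bf Claim 2.} Let $S\subset Y_\Gamma$ be a subvariety, $s=\dim\varphi(S)$ and $z=\dim S-s$. If $z\ge\nu$, then $s\le r-1-\nu$.

Otherwise intersect (\ref{groth}) with $\eta^{s-r+\nu}\ell^{z-\nu}\cdot S$. The terms with $i<\nu$ vanish since $\eta^{s+1}\cdot S=0$. Those with $i>\nu$ vanish by claim 1. What remains is $\gamma_\nu\,\eta^s\ell^z\cdot S=0$. This is impossible, because $\ell$ is ample on the fibres of $\varphi$.

\smallskip
{\bf Claim 3.} We have $\dim\Lambda(f)\ge r-1-\nu$ for every $f\in M$.

By semicontinuity and the proof of claim 1 we may assume that $\Gamma$ is good. The class $\alpha=\sum_{i\le\nu}(-1)^ic_i(G)\eta^{\nu-i}$ is nonzero in $IH^{2\nu}(Y_\Gamma)$, as we see on a general fibre of $Y_\Gamma\to\Gamma$. By (\ref{groth}) and proposition (\ref{chern}), $\eta^{r-\nu}\alpha=0$ in $IH^*(Y_\Gamma)$.

Write $R\varphi_*IC_{Y_\Gamma}=\bigoplus_{|j|\le\delta}{\cal P}_j[-j]$, with ${\cal P}_j$ perverse and ${\cal P}_\delta\ne0$. By hard Lefschetz for the ${\cal P}_j$, the map $\eta^t$ is injective on $IH^b(Y_\Gamma)$ whenever $b+t\le g+r-1-\delta$. Taking $b=2\nu$ and $t=r-\nu$ we obtain $\delta\ge g-\nu$.

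Let $\Sigma$ be a component of the support of ${\cal P}_\delta$, and let $s=\dim\Sigma$. For general $v\in\Sigma$ we have $H^{\delta-s}(\varphi^{-1}(v),IC_{Y_\Gamma})\ne0$. Choose a stratification of $\Gamma$ adapted to $IC_\Gamma$. Over a stratum of dimension $g'$, the stalks of $IC_{Y_\Gamma}$ lie in degrees $\le-(g'+r-1)$. Hence over some stratum there is a locally closed subvariety $S$ dominating $\Sigma$, whose general fibres have a dimension $z$ with
$$g-\nu\le\delta\le2z+s-(g'+r-1).$$
Since $z+s\le g'+r-1$, this gives $z\ge g-\nu\ge\nu$, so $s\le r-1-\nu$ by claim 2. Since $z\le g'$, it also gives $z+s\ge g+r-1-\nu$. Therefore $z=g$ and $s=r-1-\nu$.

Thus every fibre of $\overline S\to\Sigma$ maps onto $\Gamma$. For each $f\in M$ and $v\in\Sigma$, some curve in $\PP(f^*E)$ is then mapped to $v$. The only curves of $\eta$-degree zero in $\PP(f^*E)$ are the minimal lifts. So $\Sigma\subset\varphi(\Lambda(f))$, which proves the claim.

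\smallskip
Now take $J$ as in (\ref{lifts}). The dimension $s$ of $\varphi(T_J)$ is that of the image of $J$ in $Y_x$. By (\ref{dimT}), $\dim T_J-s\ge\rho\ge\nu$, so $s\le r-1-\nu$ by claim 2. Hence the union of the $\Lambda(f)$ has dimension at most $r-1-\nu$. By claim 3 each $\Lambda(f)$ is a component of this union. Only finitely many subspaces occur, each on a closed subset of $M$, and $M$ is connected.
\end{proof}

It remains to exclude lines of degree smaller than $d$. For this we use a numerical form of bend and break.

\begin{Lemma}\label{join}
Let $A\subset F$ be a subvariety on which $c_r(G)$ vanishes. If $\dim A+k>\dim F$, then $c_r(G)$ vanishes on every cone of degree $r+k$ at a point of $A$.
\end{Lemma}

\begin{proof}
Let $N$ be the normalization of a component of $ev^{-1}(A)$ which contains the lines of the given cone. Since $X$ is smooth, $\dim N\ge\dim A+r+k-2$. Let $U_N\to N$ be the universal bundle, with its section, and let $B=U_N\times_NU_N$. Then $B$ parametrizes lines with three marked points, the point $0$ being in $A$. Let $e_0,e_1,e_2:B\to F$ be the evaluations and put $\ell_i=e_i^*H/(r+k)$. Let $D_{ij}$ be the divisor where the points $i$ and $j$ coincide.

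If $\psi$ is the conormal class of the section, then $\ell_i\equiv\ell_0+D_{0i}+\psi$ for $i=1,2$, and $D_{12}\equiv D_{01}+D_{02}+\psi$. So
$$\ell_2+D_{01}\equiv\ell_0+D_{12}\equiv\ell_1+D_{02}.$$
Put $\beta=e_1^*c_r(G)$ and $t=\dim B-r$, so that $t>\dim F$. Let $\Theta$ be a monomial of degree $t-1$ in the $\ell_i$. Then $\beta\cdot D_{01}\cdot\Theta=0$, because $e_1(D_{01})\subset A$. By (\ref{pos}) we get $\beta\ell_i\Theta\le\beta\ell_2\Theta$ for $i=0,1$. Hence
$$\beta\cdot(\ell_0+\ell_1+\ell_2)^t\le3^t\beta\cdot\ell_2^t=0.$$
The map $(e_0,e_1,e_2)$ is generically finite by (\ref{fam}), so $\ell_0+\ell_1+\ell_2$ is nef and big. Thus $\beta$ vanishes on $B$, and $c_r(G)$ vanishes on $e_1(B)$, which contains the image of the cone.
\end{proof}

\begin{Proposition}\label{comparison}
All lines in $F$ have degree $d$.
\end{Proposition}

\begin{proof}
The set $p(\Exc(\varphi))$ meets $F$ and contains every line of degree $d$. Since $F$ is connected by lines, it suffices to exclude a pointed line $f$ of degree $r+k<d$ at a point $x\in F\cap p(\Exc(\varphi))$.

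Choose a family of rational curves of $\xi$-degree one, contracted by $\varphi$, whose locus $S$ meets $Y_x$. For $y\in S$ let $\Omega_y$ be a component of the set swept out by its members through $y$. These curves have anticanonical degree at least $r+\epsilon$, so (\ref{iw}) gives
\begin{equation}\label{omega}
\dim\Omega_y\ge\rho+(\dim Y-c-\dim S)\ge\rho+r-1-\dim(S\cap Y_x)\ge\rho.
\end{equation}

{\bf Claim.} $S$ does not meet $\Lambda(f)$.

Suppose $y\in S\cap\Lambda(f)$. Then $y$ lies on the image in $Y$ of some $T_J$, and $\varphi$ is finite on this image by (\ref{phi}). So the image meets $\Omega_y$ in a finite nonempty set. As $Y$ is smooth of dimension $n+r-1$, (\ref{dimT}) gives $\rho+\dim\Omega_y\le n\le2\rho$. By (\ref{omega}) it follows that $n=2\rho$, $c\ge1$ and $\dim S=\dim Y-c$. Thus $S=p^{-1}(P)$ for a component $P$ of $\Exc(\pi)$, and
$$\dim\varphi(S)\le\dim S-\rho<\rho+r-1.$$

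Choose $x'\in P$ on no other component of $\Exc(\pi)$. All lines through $x'$ lie in $P$, so the varieties $T_J$ of the cones at $x'$ map into $S$. By (\ref{dimT}), $\varphi$ is not finite on them. So these lines have degree $d$. In particular $d<2r$, and the curves of our family are minimal lifts of lines. Therefore $Y_{x'}\subset S$ is covered by the spaces $\Lambda(f')$ of the finitely many cones at $x'$. But these cones have $\gamma_1=d-r>0$, so by proposition (\ref{flat}) each contributes one proper subspace. This contradiction proves the claim.

\smallskip
Since $\dim\Lambda(f)\ge r-1-k$, the claim gives $\dim(S\cap Y_x)\le k-1$. Take $y\in S\cap Y_x$ and $A=p(\Omega_y)\subset F$. By (\ref{omega}),
$$\dim A+k\ge\rho+r>\dim F.$$
As $\eta$ is trivial on $\Omega_y$, (\ref{groth}) shows that $c_r(G)$ vanishes on $A$. By lemma (\ref{join}) it vanishes on all cones of degree $r+k$ at $x$. By (\ref{limit}) it then vanishes on some good cone of that degree. On such a cone, however,
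$$c_r(G)\sim\prod_{i=1}^r\Big(b_i+1-\frac{r+k}d\Big)\,\ell^r.$$
All the factors are positive and the cone has dimension at least $r$, a contradiction.
\end{proof}

From now on we write $d=r+k$. By proposition (\ref{chern}) and the connectedness by lines, all cones in $F$ have the same numbers $\gamma_i$, hence the same $\nu$.

\begin{Proposition}\label{exc}
For every $x\in F$ the set $\Lambda_x=\Exc(\varphi)\cap Y_x$ is a linear space of dimension $r-1-\nu$, and $\Lambda(f)=\Lambda_x$ for every pointed line $f$ at $x$.
\end{Proposition}

\begin{proof}
Since $d<2r$, the set $\Exc(\varphi)$ is covered by minimal lifts of lines. So we must show that two cones $\Gamma,\Gamma'$ at $x$ give the same subspace in proposition (\ref{flat}). We may assume $\nu\ge1$.

Let $y$ be a point of the subspace given by $\Gamma$. The minimal lifts through $y$ define a map $U\to Y$ which contracts $\sigma$, and hence a section of $Y_\Gamma\to\Gamma$. This is a quotient line bundle of $E$ on $\Gamma$, numerically equivalent to $\ell$. The same holds for $\Gamma'$.

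Let $B$ be a component of $\Gamma\times_X\Gamma'$ through the pair of vertices; then $\dim B\ge2k\ge\nu$. If the two subspaces differ, we get $r-\nu+1$ such quotients on $B$ which are independent at one point. They are then independent everywhere, for otherwise $G$ would have a quotient of negative degree on some curve. The kernel has rank $\nu-1$, so $c_\nu(G)$ vanishes on $B$. This contradicts $\gamma_\nu\ne0$.
\end{proof}

\section{Main theorem}

We say that $E$ {\sf splits along} a contraction $\pi$ if, for every fibre $F=\pi^{-1}(w)$ of positive dimension, after shrinking $W$ we have
$$E\simeq L^{a_1}\oplus\dots\oplus L^{a_r},\qquad a_i\ge1,$$
where $L$ is a $\pi$-ample line bundle of degree one on some rational curve in $F$.

\begin{Theorem}\label{main}
Let $X$ be a smooth complex projective variety of dimension $n$, and let $E$ be an ample vector bundle of rank $r$ on $X$.
\begin{itemize}
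\item[1)] Let $\pi:X\to W$ be a birational contraction on whose fibres $K_X+\det E$ is numerically trivial; for instance, the adjoint map when $K_X+\det E$ is nef and big but not ample. If $n\le2r$, then $E$ splits along $\pi$. If $\Exc(\pi)$ has codimension $c$, it suffices that $n\le2r+2c-2$.
\item[2)] Let $\pi:X\to W$ be the contraction of an extremal ray on which $K_X+\det E$ is negative. If $n\le2r-1$, then $E$ splits along $\pi$. If $\Exc(\pi)$ has codimension $c$, it suffices that $n\le2r+2c-1$.
\item[3)] For every $r\ge2$, the bounds $n\le2r$ in 1) and $n\le2r-1$ in 2) are optimal.
\end{itemize}
\end{Theorem}

\begin{proof}[Proof of parts 1) and 2)]
In both cases we are in the situation (\ref{setup}). We prove that in this situation, after shrinking, $E$ is a sum of positive powers of a line bundle $L$ with $L^d\simeq H$. Here $d=r+k$ is the common degree of the lines in $F$. We use induction on $k$, and we put $a=r-\nu$.

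\Par {\bf The line bundle.} The pointed lines in $F$ form finitely many projective families, on which $\Lambda(f)$ has constant dimension. So the spaces $\Lambda_x$ of proposition (\ref{exc}) are the points of a reduced closed subscheme $F'$ of the Grassmann bundle of $E$. The map $F'\to F$ is finite and bijective, hence a universal homeomorphism. Let $E\to Q$ be the tautological quotient of rank $a$ on $F'$.

If $x$ and $x'$ lie on a line, its minimal lifts give an isomorphism $\Lambda_x\to\Lambda_{x'}$ which commutes with $\varphi$. So all the finite maps $\varphi:\Lambda_x\to V$ have the same image $\Sigma$, and they are \'etale over the same dense open set $\Sigma^\circ\subset\Sigma$. By the fibrewise criterion, $\PP(Q)\to F'\times\Sigma$ is finite \'etale over $F'\times\Sigma^\circ$. By lemma (\ref{sc}) it is a trivial cover over each $F'\times\{v\}$, $v\in\Sigma^\circ$.

Hence a general point $y\in\Lambda_x$ lies on a section of $\PP(Q)\to F'$ contracted by $\varphi$. Let $Q\to L_y$ be the corresponding quotient. The line bundle $d\xi-p^*H$ comes from $V$ by the contraction theorem, so $L_y^d\simeq H_{|F'}$. The Kummer class of $H$ is therefore zero in
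$$H^2(F',\mu_d)=H^2(F,\mu_d)=(R^2\pi_*\mu_d)_w.$$
After shrinking we get a line bundle $L$ on $X$ with $L^d\simeq H$. From now on $G$ denotes the vector bundle $E\otimes L^{-1}$, and $\eta=\xi-p^*L$.

\Par {\bf Lifting sections.} Let $Z\subset F$ be as in (\ref{centre}). Being normal, it lifts to $F'$. The torsion bundles $L_y\otimes L^{-1}$ are trivial on $Z$ by lemma (\ref{sc}). So $a$ general points of one $\Lambda_x$, $x\in Z$, give a map $(Q\otimes L^{-1})_{|Z}\to\OO_Z^{\oplus a}$ which is bijective at $x$. Its source is nef, so its determinant has no zeros and it is an isomorphism. We obtain
$$0\to G'\to G_{|Z}\to\OO_Z^{\oplus a}\to0.$$

The bundle $G'$ is nef, since a negative quotient of $G'$ on a curve would give one of $G$. It has rank $\nu$ and determinant $kL$. Suppose $\nu>0$, and let $\eta'$ be the tautological class of $\PP(G')$. Then
$$\eta'-(K_{\PP(G')}+\Delta_Z)\equiv(\nu+1)\eta'+(\lambda d-k-\delta_2d)L$$
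is ample, so $H^1(Z,G')=0$ by Kawamata--Viehweg vanishing. Hence the sections of $\OO_Z^{\oplus a}$ lift to $G_{|Z}$.

They lift further to $X$. There is nothing to prove if $Z=X$. Otherwise the multiplier ideal of $p^*\Delta$ is the ideal of $p^{-1}(Z)$, and
$$\eta-K_Y-p^*\Delta\equiv_W\eta+r\xi+(\lambda-1-\delta_1)p^*H$$
is ample over $W$. By Nadel vanishing, $H^0(X,G)\to H^0(Z,G_{|Z})$ is surjective.

We thus have a map $\OO_X^{\oplus a}\to G$ whose composition with $G\to Q\otimes L^{-1}$ is bijective at the points of $Z$. On the normalization of a line the bundle $Q\otimes L^{-1}$ is trivial, so this composition has constant rank along the line. Hence it is bijective at all points of $F'$. After shrinking we get an exact sequence of vector bundles
\begin{equation}\label{ext}
0\to\OO_X^{\oplus a}\to G\to G''\to0
\end{equation}
in which $\PP(G'')\subset Y$ misses every $\Lambda_x$, $x\in F$.

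\Par {\bf The induction.} If $\nu=0$, and in particular if $k=0$, then $G''=0$ and we are done. Let $\nu>0$. By proposition (\ref{exc}), $\varphi$ is finite on $\PP(G''_{|F})$. So $G''$ is ample on $F$, and $\pi$-ample after shrinking.

The bundle $E_1=G''\oplus L^{\oplus r}$ is $\pi$-ample, has rank $r+\nu>r$, and has determinant $H$. So it satisfies (\ref{setup}). The lines for $E$ are lines for $E_1$, so the integer $d$ is unchanged and $k$ has decreased. By induction $E_1$ is a sum of powers of a $d$-th root of $H$. This root is numerically equivalent to $L$ over $W$, hence isomorphic to $L$ after shrinking.

The Krull--Schmidt theorem holds for coherent sheaves on a proper scheme over a henselian local ring. So, after shrinking again, $G''\simeq\bigoplus L^{b_j}$ with $1\le b_j\le k$. Finally $H^1(X,L^{-b_j})=0$, because $-b_jL-K_X\equiv_W(\lambda d-b_j)L$ is ample. Thus (\ref{ext}) splits, and $E\simeq L^{\oplus a}\oplus\bigoplus L^{b_j+1}$.
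\end{proof}

\begin{proof}[Proof of part 3)]
Let $D$ be the Grassmannian of $2$-dimensional subspaces of ${\bf C}^{r+2}$, and let ${\cal Q}$ be its universal quotient bundle. Then $\dim D=2r$ and $K_D=\OO(-r-2)$. The bundle ${\cal Q}(1)$ is ample and indecomposable, of rank $r$ and determinant $\OO(r+1)$. The pair $(D,{\cal Q}(1))$ shows that 2) fails for $n=2r$.

Now let $X=\PP_D(\OO\oplus\OO(1))$, of dimension $2r+1$. Let $h$ be the tautological class and $h'$ the pull-back of $\OO(1)$. Then $h$ defines a birational map onto the cone over $D$, which contracts a copy of $D$ to the vertex. The bundle $E={\cal Q}\otimes\OO_X(h'+2h)$ is ample, and
$$K_X+\det E=-2h-(r+1)h'+(r+1)h'+2rh=(2r-2)h$$
is nef and big. On the exceptional divisor $E$ restricts to ${\cal Q}(1)$. So 1) fails for $n=2r+1$.

To get examples with larger $n$, take the product with an abelian variety and twist by an ample line bundle on it.
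\end{proof}

In case 1) the contraction is locally supported by $K_X+dL$ with $d\ge r$, so the local results on line bundles apply to it. For $r=n-2$ and $n\ge4$ this gives back the description of the birational rays in \cite[Theorem 5.1]{AM}. We spell out the next rank, where small contractions appear for the first time. For line bundles, case iv) below is in \cite{ABW2}.

\begin{Corollary}\label{list}
Let $E$ be an ample vector bundle of rank $n-3$ on a projective manifold $X$ of dimension $n\ge6$. Let $\pi:X\to W$ be the birational contraction of an extremal ray on which $K_X+\det E$ is trivial, and let $D=\Exc(\pi)$. Then $E$ splits along $\pi$, and one of the following holds.
\begin{itemize}
\item[i)] $D$ is a divisor, $\pi(D)$ is a point, and either
\begin{itemize}
\item[a)] $D\simeq\PP^{n-1}$, $D_{|D}=\OO(-j)$ with $1\le j\le3$, and $E_{|D}=\bigoplus\OO(a_i)$ with $\sum a_i=n-j$; or
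\item[b)] $D$ is a possibly singular quadric, $D_{|D}=\OO(-j)$ with $1\le j\le2$, and $E_{|D}=\bigoplus\OO(a_i)$ with $\sum a_i=n-1-j$; or
\item[c)] $D$ is a Gorenstein del Pezzo variety with $\omega_D=\OO_D((n-2)D)$, and $E_{|D}=\OO_D(-D)^{\oplus(n-3)}$.
\end{itemize}
\item[ii)] $D$ is a divisor, $\pi(D)$ is a curve, and either
\begin{itemize}
\item[a)] $\pi$ is the blow-up of a smooth curve in a manifold, and $E=\OO(2)\oplus\OO(1)^{\oplus(n-4)}$ on the nontrivial fibres; or
\item[b)] locally $E=L^{\oplus(n-3)}$, and the general nontrivial fibre $F$ is $\PP^{n-2}$ with $D_{|F}=\OO(-2)$, or a quadric with $D_{|F}=\OO(-1)$.
\end{itemize}
\item[iii)] $D$ is a divisor, $\pi(D)$ is a surface, and locally $E=L^{\oplus(n-3)}$. Outside finitely many points of $W$, $\pi$ is the blow-up of a smooth surface in a manifold.
\item[iv)] $D$ is a disjoint union of copies of $\PP^{n-2}$ with normal bundle $\OO(-1)^{\oplus2}$, on which $E=\OO(1)^{\oplus(n-3)}$.
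\end{itemize}
\end{Corollary}

\begin{proof}
By the theorem, locally $-K_X=dL$ with $r\le d<2r$, where $r=n-3$. The value of $d$ at a nearby fibre is a multiple of $d$ in the same range, so $d$ is locally constant on $\pi(D)$.

Suppose that $D$ is a divisor, so that locally $-D=jL$ with $j\ge1$. By (\ref{iw}) the nontrivial fibres have dimension at least $d$. Near a fibre of dimension $d$, $\pi$ is a smooth blow-up \cite[Theorem 4.1]{AW1}. This gives iii), and it gives ii)a) when $\pi(D)$ is a curve and $d=n-2$.

If $\pi(D)$ is a point we argue as in \cite{Fu1} and \cite{AM}. Relative vanishing gives $H^i(D,tL)=0$ for $i>0$ and $t\ge-d$. Moreover $\omega_D=-(d+j)L$. So $\chi(D,tL)$ equals $1$ at $t=0$ and vanishes at $-1,\dots,-d$. By duality it also vanishes at $-j,\dots,-(d+j-1)$. The two ranges overlap because $2d>n-1$, and so $d+j\le n$. If $d+j=n$ or $n-1$, these data and the symmetry determine the polynomial. Then $(D,L)$ has $\Delta$-genus zero and degree $1$ or $2$ respectively, so it is a projective space or a quadric \cite{Fu3}. Otherwise $d=n-3$ and $j=1$. This gives i).

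If $\pi(D)$ is a curve and $d=n-3$, cut $W$ by a general hypersurface. The general nontrivial fibre $F$ becomes a divisor in a manifold of dimension $n-1<2r$. There any two cones at a point meet along a curve, so all lines in $F$ are numerically equivalent. Some component of $F$ is negative on them and contains them all, so $F$ is irreducible. The computation just made, applied to $F$, gives ii)b).

If $\pi$ is small, (\ref{iw}) shows that $d=n-3$ and that $D$ is a finite union of fibres $F$ of pure dimension $n-2=d+1$. By \cite[Theorem 5.1, Lemma 2.6]{AW1}, $L$ is spanned near $F$, and $n-4$ general sections cut out a small contraction of a smooth fourfold with connected fibres. By Kawamata's theorem (\cite{Ka1}; see \cite{AW2} for the local form), its exceptional fibre is $\PP^2$ with normal bundle $\OO(-1)^{\oplus2}$. Hence $F$ is irreducible of $L$-degree one, so $F\simeq\PP^{n-2}$. Its normal bundle splits by Horrocks' criterion. This gives iv).
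\end{proof}

\end{document}
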